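\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{vizing}{Vizing's theorem}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}

\title{A short proof of the asymptotic Burris--Schelp conjecture\\
for regular graphs of fixed degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Czerwi\'nski recently proved that, for fixed $d\ge2$, every $d$-regular
graph on $n$ vertices has a vertex-distinguishing proper edge-coloring
with $(1+o(1))(d!\,n)^{1/d}$ colors. His proof uses the R\"odl nibble,
the Pippenger--Spencer theorem and entropy compression. We give a
two-page proof that uses only Markov's inequality and Vizing's theorem.
It also gives the error term $O(n^{1/(2d-1)}\log n)$, and it extends to
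non-regular graphs of bounded degree.
\end{abstract}

\section{Introduction}

Graphs are finite and simple unless they are called multigraphs.
Logarithms are natural, and $[i]=\{1,\dots,i\}$. In a proper edge-coloring
of a graph $H$, the \emph{type} $S(v)$ of a vertex $v$ is the set of colors
on the edges at $v$. The coloring is \emph{vertex-distinguishing} if all
vertices have different types, and $r(H)$ is the least number of colors
in such a coloring. It is defined when $H$ is \emph{nice}, that is, when
$H$ has no isolated edge and at most one isolated vertex.

Let $n_j$ be the number of vertices of degree $j$, and let $k(H)$ be the
least integer $K$ with $\binom Kj\ge n_j$ for all $j$. Clearly
$r(H)\ge k(H)$. In particular, $r(H)\ge(d!\,n)^{1/d}$ if $H$ is $d$-regular
with $n$ vertices. Burris and Schelp~\cite{BS} conjectured that
$r(H)\le k(H)+1$.

\paragraph{Previous results.}
The conjecture holds for $2$-regular graphs (Balister, Bollob\'as and
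Schelp~\cite{BBS}) and for graphs with maximum degree at least
$\sqrt{2n}+4$ and minimum degree at least $5$ (Balister, Kostochka, Li and
Schelp~\cite{BKLS}). Gao, Shan, Wang and Zhou~\cite{GSWZ} proved
$r(H)\le5.5\,k(H)+6.5$ for all nice graphs, and $r(H)\le k(H)+3$ for
$d$-regular graphs with $d\ge\log_2n\ge8$.

For fixed $d\ge2$, Czerwi\'nski~\cite{Cz} proved the asymptotically sharp
bound $r(H)\le(1+o(1))(d!\,n)^{1/d}$ for all $d$-regular graphs, by a
method inspired by Edwards's work on harmonious colorings~\cite{Ed}.
This is the only earlier proof of that bound known to us. The subsequent
preprint~\cite{VDT} also concerns vertex-distinguishing colorings. We have
not had access to its text, and we claim no priority over any bounds it
contains.

\paragraph{What is new.}
We give a short elementary proof of Czerwi\'nski's theorem, in the
following stronger form.

\begin{theorem}\label{main}
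Fix $d\ge2$. Every $d$-regular graph $H$ on $n$ vertices satisfies
\[
 r(H)\le(d!\,n)^{1/d}+O_d\bigl(n^{1/(2d-1)}\log n\bigr).
\]
In particular, for every $\varepsilon>0$ there is $n_0=n_0(d,\varepsilon)$
such that $r(H)\le(1+\varepsilon)(d!\,n)^{1/d}$ whenever $n\ge n_0$.
\end{theorem}

Apart from Markov's inequality, the only result we quote is the
following textbook theorem~\cite{Vi}.

\begin{vizing}
A loopless multigraph with maximum degree at most $m$, in which any two
vertices are joined by at most $\mu$ edges, has a proper edge-coloring
with $m+\mu$ colors.
\end{vizing}

From~\cite{Cz} we keep the idea of coloring one induced matching at a
time from a fresh palette, while bounding the sizes of the classes of
vertices not yet distinguished. In~\cite{Cz} there are boundedly many
matchings, and they are chosen during the process. We instead partition
\emph{all} the edges into matchings \emph{in advance}, and we use
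\emph{many} matchings, about $n^{1/(2d-1)}$. This has two effects.
\begin{itemize}
\item Any two classes are joined by only $O(\log n)$ edges from the start,
and this persists because classes only split. No control blocks are
needed, and Vizing's theorem replaces the Pippenger--Spencer theorem.
\item Each vertex knows which matchings will meet it. The induction is
therefore deterministic, has no error terms, and leaves no edge
uncolored. Both the nibble and the completion by entropy compression
disappear.
\end{itemize}
Sections~\ref{sec:split} and~\ref{sec:random} contain the whole proof.
Section~\ref{sec:bounded} is an optional extension to non-regular graphs.

\section{Splitting colors into shades}\label{sec:split}

The first lemma turns a coloring with well-spread types into a
vertex-distinguishing one. The device of cutting into blocks before
edge-coloring is familiar from de Werra's balanced
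edge-colorings~\cite{dW}.

\begin{lemma}\label{split}
Let $p,m,\mu$ be positive integers, and let $c\colon E(H)\to[p]$ be a
proper edge-coloring of a graph $H$ such that
\begin{enumerate}
\item[\textup{(a)}] adjacent vertices have different types;
\item[\textup{(b)}] for every $S$, at most $m^{|S|}$ vertices have type $S$;
\item[\textup{(c)}] for all $S,T$, at most $\mu$ edges join a vertex of
type $S$ to a vertex of type $T$.
\end{enumerate}
Then $r(H)\le p(m+\mu)$.
\end{lemma}

\begin{proof}
Types always refer to $c$. We give each edge $e$ a \emph{shade}
$\sigma(e)\in[m+\mu]$, and take the pair $(c(e),\sigma(e))$ as its final
color. The final coloring is proper because $c$ is.

In step $i=1,\dots,p$ we shade the edges of color $i$. After step $i$,
put two vertices in the same \emph{class} if they have the same type $S$
and, for each $j\in S\cap[i]$, their edges of color $j$ have the same
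shade. We maintain the following invariant:
\begin{equation}\label{inv}
 \text{after step $i$, each class of type $S$ has at most
 $m^{|S\setminus[i]|}$ vertices.}
\end{equation}
For $i=0$ this is (b). For $i=p$ it says that every class is a single
vertex, so the final coloring is vertex-distinguishing.

Consider step $i$. If $i\notin S$, neither the classes of type $S$ nor
their bound change. Each current class of type $S\ni i$ has at most
$m\cdot m^{|S\setminus[i]|}$ vertices. Cut it arbitrarily into at most
$m^{|S\setminus[i]|}$ \emph{blocks} of at most $m$ vertices each.

Form a multigraph whose vertices are all these blocks, and in which each
edge $uv$ of color $i$ joins the block of $u$ to the block of $v$. It has
no loops by (a), maximum degree at most $m$ because $c$ is proper, and
edge multiplicities at most $\mu$ by (c). By Vizing's theorem it has a
proper edge-coloring with $m+\mu$ colors. Use these colors as the shades.

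Distinct vertices of a block now have different shades on their edges of
color $i$. So each new class contains at most one vertex from each block
of the old class containing it. This gives~\eqref{inv}.
\end{proof}

\section{A random greedy coloring}\label{sec:random}

We obtain the coloring $c$ at random. To check (b) and (c) we use one
tail bound, proved by the standard factorial moment argument
(compare Schmidt, Siegel and Srinivasan~\cite{SSS}).

\begin{lemma}\label{tail}
Let $X$ count how many of the events $A_1,\dots,A_N$ occur. Suppose that,
for every $s\ge1$, any $s$ of them occur together with probability at
most $\rho^s$. If $a,t>0$ and $N\rho\le a^2$, then
\[
 \PP\bigl(X\ge(a+t)^2\bigr)\le e^{-t^2}.
\]
\end{lemma}

\begin{proof}
Let $s=\lceil t(a+t)\rceil$. The product $Z=X(X-1)\cdots(X-s+1)$ counts the
ordered $s$-tuples of distinct indices whose events all occur. Hence
$Z\ge0$ and $\EE Z\le(N\rho)^s\le a^{2s}$. If $X\ge(a+t)^2$, then every
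factor of $Z$ is at least $(a+t)^2-t(a+t)=a(a+t)$. By Markov's inequality,
\[
 \PP\bigl(X\ge(a+t)^2\bigr)\le\frac{a^{2s}}{\bigl(a(a+t)\bigr)^s}
 =\Bigl(1-\frac t{a+t}\Bigr)^s\le e^{-t^2}.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $n$ is large in terms of $d$. Put
\[
 k=(d!\,n)^{1/d},\qquad q=\lceil n^{1/(2d-1)}\rceil,\qquad
 p=q+2d^2,\qquad t=\sqrt{2\log n}.
\]
Call two distinct edges \emph{close} if they share an end, or if some edge
joins an end of one to an end of the other. Each edge is close to at most
$2(d-1)+2(d-1)^2<2d^2$ others.

Color the edges one by one in a fixed order. Each edge receives a color
chosen uniformly from those colors in $[p]$ that are not yet used on an
edge close to it. Call the resulting proper coloring $c$. Whatever
happened earlier, each edge has at least $q$ choices. Therefore
\begin{equation}\label{spread}
 \text{any $j$ distinct edges receive prescribed colors with probability
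 at most $q^{-j}$.}
\end{equation}
We check the conditions of Lemma~\ref{split} with
\[
 m=\lceil k/q+t\rceil,\qquad \mu=\lceil(d!+t)^2\rceil.
\]

\emph{Condition \textup{(a)}.}
For an edge $e=uv$, let $D(e)$ be the set of the $2d-1$ edges incident
with $u$ or $v$. They are pairwise close, so their colors are distinct.
Thus
\begin{equation}\label{meet}
 S(u)\cap S(v)=\{c(uv)\}.
\end{equation}
Since $d\ge2$, this gives $S(u)\ne S(v)$. So (a) always holds.

\smallskip
\emph{Condition \textup{(b)}.}
Fix a $d$-set $S\subseteq[p]$, and let $A_v$ be the event that the vertex
$v$ has type $S$. Consider $s$ distinct vertices. If two of them are
adjacent, their events cannot all occur, by (a). Otherwise their $sd$
incident edges are distinct, and there are $(d!)^s$ ways to color these
edges so that all $s$ events occur. By~\eqref{spread}, Lemma~\ref{tail}
applies with
\[
 N=n,\qquad \rho=\frac{d!}{q^d},\qquad N\rho=(k/q)^d.
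\]
So, except with probability at most $e^{-t^2}=n^{-2}$, the number of
vertices of type $S$ is at most
\[
 \bigl((k/q)^{d/2}+t\bigr)^2\le(k/q+t)^d\le m^d.
\]
Here we used $x^{d/2}+t\le x^{d/2}+t^{d/2}\le(x+t)^{d/2}$, which holds for
$x\ge0$, $t\ge1$ and $d\ge2$.

\smallskip
\emph{Condition \textup{(c)}.}
Fix $d$-sets $S,T\subseteq[p]$. By~\eqref{meet} we need only consider the
case that $S\cap T$ consists of one color $\gamma$. Let $A_e$ be the event
that the ends of the edge $e$ have types $S$ and $T$, in either order.
This event forces $c(e)=\gamma$, and there are $2((d-1)!)^2$ ways to color
$D(e)$ so that it occurs. Consider $s$ distinct edges. If two of them are
close, they cannot both have color $\gamma$, so their events cannot all
occur. Otherwise their sets $D(e)$ are pairwise disjoint.
By~\eqref{spread}, Lemma~\ref{tail} applies with
\[
 N=\frac{dn}2,\qquad \rho=\frac{2((d-1)!)^2}{q^{2d-1}},\qquad
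 N\rho\le(d!)^2,
\]
where we used $q^{2d-1}\ge n$. So, except with probability at most
$n^{-2}$, at most $(d!+t)^2\le\mu$ edges join type $S$ to type $T$.

\smallskip
\emph{Conclusion.}
We considered at most $p^d+p^{2d}=O_d(n^{4/3})$ sets $S$ and pairs
$(S,T)$, and each fails with probability at most $n^{-2}$. Hence, for
large $n$, some outcome $c$ satisfies (a), (b) and (c).
Lemma~\ref{split} gives
\[
 r(H)\le p(m+\mu)=(q+2d^2)\bigl(k/q+O_d(\log n)\bigr)
 =k+O_d(k/q+q\log n).
\]
Since $q^2\ge n^{1/d}$, we have $k/q=O_d(q)$, and the stated bound follows.
The error term is $o(k)$ because $2d-1>d$.
\end{proof}

\section{Extension to graphs of bounded degree}\label{sec:bounded}

Lemma~\ref{split} does not require regularity, and only the parameters
in Section~\ref{sec:random} need to change.

\begin{theorem}
Fix $\Delta\ge2$. Every nice graph $H$ with maximum degree at most $\Delta$
and $K=k(H)\ge2$ satisfies
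$r(H)\le K+O_\Delta\bigl(K^{5/6}\sqrt{\log K}\bigr)$.
\end{theorem}

\begin{proof}
We have $n_j\le K^j/j!$ for all $j$. Only finitely many graphs have a given
value of $K$, so we may assume that $K$ is large. Put
\begin{gather*}
 q=\lceil K^{2/3}\rceil,\qquad p=q+2\Delta^2,\qquad
 t=\sqrt{2\Delta\log K},\\
 m=\bigl\lceil(\sqrt{K/q}+t)^2\bigr\rceil,\qquad
 \mu=\lceil(\Delta!+t)^2\rceil,
\end{gather*}
and take the same random greedy coloring with $p$ colors. Then
\eqref{spread} and~\eqref{meet} still hold. Condition (a) follows
from~\eqref{meet} because $H$ has no isolated edge.

Condition (b) holds for $S=\varnothing$ because $n_0\le1$. For $|S|=j$ with
$1\le j\le\Delta$, use the events $A_v$ for the vertices of degree $j$.
As before, Lemma~\ref{tail} applies, now with $\rho=j!/q^j$ and
$N\rho\le(K/q)^j$. Except with probability at most $K^{-2\Delta}$, the
number of vertices of type $S$ is at most
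\[
 \bigl((K/q)^{j/2}+t\bigr)^2\le\bigl(\sqrt{K/q}+t\bigr)^{2j}\le m^j.
\]

For (c), let $|S\cap T|=1$ and $|S|=i\le j=|T|\le\Delta$. We may assume
$j\ge2$, since there is no isolated edge. Use the events $A_e$ for the
edges whose ends have degrees $i$ and $j$. There are $N\le in_i\le K^i$
such edges, and each has $|D(e)|=i+j-1$. As before, Lemma~\ref{tail}
applies, now with $\rho=2(i-1)!\,(j-1)!/q^{i+j-1}$. Since
$j-1\ge j/2\ge i/2$, we have $q^{i+j-1}\ge q^{3i/2}\ge K^i$, and so
$N\rho\le(\Delta!)^2$. Thus (c) fails for $S,T$ with probability at most
$K^{-2\Delta}$.

There are $O_\Delta(K^{4\Delta/3})$ sets and pairs to consider, so some
outcome satisfies (a), (b) and (c). Lemma~\ref{split} gives
\[
 r(H)\le(q+2\Delta^2)\Bigl(K/q+O_\Delta\bigl(K^{1/6}\sqrt{\log K}\bigr)\Bigr)
 =K+O_\Delta\bigl(K^{5/6}\sqrt{\log K}\bigr).\qedhere
\]
\end{proof}

\end{document}
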